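# A direct proof of the curvature inequality and Minkowski rigidity for stable STCMC surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peñuela Diaz proved that, under the dominant energy condition, a stable surface of constant spacetime mean curvature satisfies $|\vec H|^2\le16\pi/|\Sigma|$, with Minkowski rigidity in the equality case. His rigidity proof rests on the Liu–Yau quasi-local mass theorem. We give a short proof of the full statement that uses no quasi-local mass, Jang equation, positive mass theorem or elliptic boundary value theory. The key point is that in the equality case the spacetime connection is already flat along $\Sigma$.

## 1. Introduction

Let $(M,g)$ be a time-oriented Lorentzian 4-manifold with connection $\bar\nabla$, curvature $R$ and Einstein tensor $G$. The *dominant energy condition* (DEC) says that $G(X,Y)\ge0$ for all future causal $X,Y$.

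For a spacelike surface $\Sigma$, define $\vec H$ by $\operatorname{div}_\Sigma\xi=g(\vec H,\xi)$ for normal fields $\xi$. The surface is *STCMC* if $|\vec H|^2$ is constant. The first variation of area along $\alpha\vec H$ is $\int_\Sigma\alpha|\vec H|^2$. Varying this again along $\alpha\vec H$, with $\alpha$ fixed, gives $\delta^2_{\alpha\vec H}|\Sigma|$. Let $\ell,k$ be future null normals with $g(\ell,k)=-2$.

The following is the main theorem of [PD] (Theorem 4.1 there).

**Theorem.** *Let $M$ satisfy the DEC, and let $\Sigma$ be a closed connected spacelike STCMC surface with $|\vec H|^2\ge0$. Assume either*

*(i) $\delta^2_{\vec H}|\Sigma|\ge0$, or*

*(ii) $\Sigma$ is a sphere and $\delta^2_{\alpha\vec H}|\Sigma|\ge|\vec H|^4\int_\Sigma\alpha^2$ whenever $\int_\Sigma\alpha=0$.*

*Then $|\vec H|^2\le16\pi/|\Sigma|$.*

*If equality holds and $\mathrm{Rm}(k,\ell,\ell,k)$ does not change sign on $\Sigma$, then $\Sigma$ is isometric to a round sphere, of radius $r$ say. In that case every compact connected spacelike hypersurface $\Omega$ with mean-convex boundary $\partial\Omega=\Sigma$ embeds isometrically in Minkowski space, with its second fundamental form. The maximal globally hyperbolic development of its initial data is the causal diamond $\{|t|+|x|<r\}$.*

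As usual, the development is that of the data on the interior of $\Omega$.

### Previous work

The inequality extends that of Christodoulou and Yau [CY]. To my knowledge, the only proof of the theorem is the one in [PD]. After showing that $\Sigma$ is round, it applies the rigidity case of the Liu–Yau theorem [LY] and then a theorem of Miao, Shi and Tam [MST]. The Liu–Yau theorem requires Jang's equation with its blow-up analysis, a Shi–Tam exterior [ST], and a positive mass theorem with corners.

Raulot [R1, R2] and Chow [Ch] have proved spinorial results that could replace all or part of this step. Their proofs also pass through Jang's equation or its regularization.

The principle that spinors parallel along the boundary extend to the interior is known. It is behind Szabados's rigidity theorem [Sz] for the Dougan–Mason energy [DM]. It is also the last stage of Chow's argument, whose outline Section 5 shares. Its ingredients are Witten's identity [W] and the boundary condition of [GHHP].

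### What is new

1. **A direct reduction.** The proof in [PD] obtains umbilicity and parallel mean curvature, but passes only the metric and $|\vec H|$ to the Liu–Yau theorem. We keep this information and observe that $TM|_\Sigma$ is a flat bundle. The quasi-local mass theory then becomes unnecessary, and [MST] is replaced by one line.
2. **An elementary proof of the extension principle.** We prove it from Witten's identity and mollification, following the "weak equals strong" method of Friedrichs [F] and Lax–Phillips [LP].

We do not assume that $\Omega$ is orientable, and we include a proof that the diamond is maximal. For the inequality we use the same test functions as [CY, PD], but compute in the frame of $\vec H$, which avoids the null variation formulas.

### Standard facts used

Besides Gauss–Bonnet and the Rellich and trace theorems, we use the following.

- **Hersch's lemma** [He]. A Riemannian 2-sphere has a conformal diffeomorphism $\varphi$ onto $S^2\subset\mathbb R^3$ with $\int\varphi=0$. By conformal invariance, $\int|\nabla\varphi|^2=8\pi$.
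- **Spin geometry** [LM]. Orientable 3-manifolds are spin, and the Lichnerowicz formula (recalled in Section 4) holds.
- **Friedrichs's lemma** [Hö, Lemma 17.1.5]. Let $L=\sum a_j\partial_j+b$, with Lipschitz matrices $a_j$ and bounded $b$. If $u\in L^2$ has compact support and $Lu\in L^2$, then its mollifications satisfy $Lu_\varepsilon\to Lu$ in $L^2$.
- **Causality** [HE, §§6.6, 7.6]. Every globally hyperbolic development of vacuum data embeds in the maximal one. If $\Gamma$ is a Cauchy hypersurface, then $J^-(p)\cap\Gamma$ is compact for every $p$.

## 2. The inequality

We may assume $H:=|\vec H|>0$. Put $\nu=\vec H/H$, and let $U$ be the future unit normal orthogonal to $\nu$. For $X\in T\Sigma$ write
$$\bar\nabla_X\nu=AX+s(X)U,\qquad \bar\nabla_XU=BX+s(X)\nu,$$
with $AX$ and $BX$ tangent. Then $\operatorname{tr}A=H$ and $\operatorname{tr}B=0$. Let $e_1,e_2$ be an orthonormal tangent frame and $\kappa$ the Gauss curvature. Write $\sec$ for the sectional curvature of $M$.

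Move $\Sigma$ with velocity $\beta\nu$. The induced metric has derivative $2\beta A$, and $\dot\nu=-\nabla\beta+\gamma U$ for some function $\gamma$. Differentiating $H=\operatorname{div}_\Sigma\nu$ gives
$$\dot H=-2\beta|A|^2+\sum_i g\big(\bar\nabla_i\nu,\bar\nabla_i(\beta\nu)\big)+\operatorname{div}_\Sigma\dot\nu-\beta\sum_i\sec(\nu,e_i).$$
The second term is $\beta(|A|^2-|s|^2)$, and $\operatorname{div}_\Sigma(\gamma U)=0$. Hence
$$\dot H=-\Delta\beta-q\beta,\qquad q=|A|^2+|s|^2+\sum_i\sec(\nu,e_i).$$
We have $G(U,U)=\sec(T\Sigma)+\sum_i\sec(\nu,e_i)$, and the Gauss equation reads $\kappa=\sec(T\Sigma)+\det A-\det B$. Therefore
$$q=\tfrac34H^2-\kappa+E,\qquad E:=G(U,U)+|s|^2+\tfrac12|\mathring A|^2+\tfrac12|B|^2\ \ge0,$$
where $\mathring A$ is the trace-free part of $A$. Taking $\beta=\alpha H$ gives
$$\delta^2_{\alpha\vec H}|\Sigma|=\int_\Sigma\alpha\,(2H\dot H+H^3\beta)=2H^2\int_\Sigma\Big(|\nabla\alpha|^2+\big(\kappa-\tfrac14H^2-E\big)\alpha^2\Big).\tag{1}$$
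This agrees with the formula in [PD], written in the frame $\ell,k=U\pm\nu$.

In case (i), take $\alpha=1$ in (1). This gives
$$0\le\int_\Sigma E\le2\pi\chi(\Sigma)-\tfrac14H^2|\Sigma|\le4\pi-\tfrac14H^2|\Sigma|.$$
In case (ii), sum the stability inequality over the three components of Hersch's map. This gives
$$0\le\int_\Sigma E\le12\pi-\tfrac34H^2|\Sigma|.$$
In both cases $H^2|\Sigma|\le16\pi$. Equality forces $\Sigma$ to be a sphere and $E\equiv0$.

## 3. Equality makes the connection flat along $\Sigma$

Assume equality and the sign condition. Write $|\Sigma|=4\pi r^2$, so that $H=2/r$. Since $E=0$,
$$\bar\nabla_XU=0,\qquad\bar\nabla_X\nu=X/r\qquad(X\in T\Sigma),\tag{2}$$
and $G(U,U)=0$.

Let $X,Y$ be future causal vectors at a point of $\Sigma$. For small $\varepsilon>0$, the vectors $U-\varepsilon X$ and $U-\varepsilon Y$ are also future causal. The DEC gives
$$0\le G(\varepsilon X,\varepsilon Y)\le G(U,\varepsilon Y)\le G(U,U)=0.$$
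So $G$, and hence $\mathrm{Ric}$, vanishes along $\Sigma$. Consequently
$$0=\sum_i\mathrm{Ric}(e_i,e_i)-\mathrm{Ric}(\nu,\nu)+\mathrm{Ric}(U,U)=2\sec(T\Sigma)-2\sec(T\Sigma^\perp).$$

Now $\sec(T\Sigma^\perp)$ is a constant multiple of $\mathrm{Rm}(k,\ell,\ell,k)$. Thus $\sec(T\Sigma)=\kappa-r^{-2}$ does not change sign. Its integral is zero by Gauss–Bonnet, so it vanishes. Hence $\Sigma$ is round of radius $r$.

Differentiating (2) gives $R(e_1,e_2)U=R(e_1,e_2)\nu=0$. The only remaining component of the skew endomorphism $R(e_1,e_2)$ is $\sec(T\Sigma)=0$. Therefore
$$R(X,Y)=0\quad\text{on }TM|_\Sigma,\qquad\text{for all }X,Y\in T\Sigma.\tag{3}$$

## 4. Parallel spinors extend from the boundary

Let $\Omega$ be a compact connected immersed spacelike hypersurface with nonempty boundary. Let $n$ be its future unit normal, and put $KX=\bar\nabla_Xn$. The DEC gives $\mu\ge|J|$, where
$$2\mu=\mathrm{Sc}^\Omega-|K|^2+(\operatorname{tr}K)^2,\qquad J=\operatorname{div}\big(K-(\operatorname{tr}K)g\big).$$
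Let $N$ be the outward unit normal of $\partial\Omega$ in $\Omega$, let $H_\Omega$ be the corresponding mean curvature, and set
$$\theta=H_\Omega+\operatorname{tr}_{\partial\Omega}K.$$
In the theorem, $H_\Omega\ge0$ and $H_\Omega^2-(\operatorname{tr}_\Sigma K)^2=|\vec H|^2>0$, so $\theta>0$.

For the rest of this section assume that $\Omega$ is orientable. It then has a Hermitian spinor bundle $S$ of rank two, with connection $\nabla$. We use the Pauli convention: $\sigma(X)$ is Hermitian and trace-free, and $\sigma(X)^2=|X|^2$. Write $\sigma_a=\sigma(e_a)$ for an orthonormal frame $e_a$, and $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product. For $D=\sum\sigma_a\nabla_a$, the Lichnerowicz formula reads $-D^2=\nabla^*\nabla+\frac14\mathrm{Sc}^\Omega$.

Define
$$\nabla^\pm_X=\nabla_X\pm\tfrac12\sigma(KX),\qquad D^\pm=\sum_a\sigma_a\nabla_a^\pm=D\pm\tfrac12\operatorname{tr}K.$$
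The formal adjoint of $D^+$ is $-D^-$. An $H^1$ solution of $\nabla^\pm\psi=0$ is smooth, because the equation expresses all its first derivatives in terms of $\psi$. Such a solution vanishes everywhere or nowhere.

**Lemma.** *Suppose $\mu\ge|J|$ and $\theta>0$. Then every section of $S|_{\partial\Omega}$ that is $\nabla^+$-parallel along $\partial\Omega$ extends to a $\nabla^+$-parallel spinor on $\Omega$.*

**Proof.** Let $V^\pm$ be the space of smooth spinors with $\sigma(N)\phi=\pm\phi$ on $\partial\Omega$. Unmarked norms are those of $L^2(\Omega)$.

*Step 1: an estimate.* For smooth $\phi,\psi$ put
$$Q^\pm(\phi,\psi)=\int_\Omega\langle\nabla^\pm\phi,\nabla^\pm\psi\rangle-\langle D^\pm\phi,D^\pm\psi\rangle+\tfrac12\big\langle\phi,(\mu\pm\sigma(J))\psi\big\rangle .$$
Witten's identity says that the integrand is the divergence of the vector field with components
$$\langle\phi,\nabla_a^\pm\psi-\sigma_aD^\pm\psi\rangle=\langle\phi,\nabla_a\psi-\sigma_aD\psi\rangle\pm\tfrac12\sum_b\big(K_{ab}-\delta_{ab}\operatorname{tr}K\big)\langle\phi,\sigma_b\psi\rangle .$$
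To check it, expand the integrand in powers of $K$. The quadratic terms cancel. The linear terms are the divergence of the second summand. The remaining terms are the divergence of the first summand, by the Lichnerowicz formula.

With $e_1,e_2$ tangent to $\partial\Omega$, the divergence theorem gives
$$Q^\pm(\phi,\psi)=-\int_{\partial\Omega}\sum_{i=1}^2\big\langle\sigma_i\sigma(N)\phi,\nabla_i^\pm\psi\big\rangle.\tag{4}$$

Let $\phi\in V^\pm$. Differentiate $\sigma(N)\phi=\pm\phi$ along $e_i$, pair with $\sigma_i\phi$, and sum. Since $\sigma(N)\sigma_i\phi=\mp\sigma_i\phi$, the result is
$$H_\Omega|\phi|^2=\pm2\sum_i\langle\sigma_i\phi,\nabla_i\phi\rangle .$$
Hence $Q^\pm(\phi,\phi)=-\frac12\int_{\partial\Omega}\theta|\phi|^2$, with the same $\theta$ for both signs.

Now let $\psi_0$ be smooth on $\Omega$ and $\nabla^\pm$-parallel along $\partial\Omega$. Then $Q^\pm(\cdot,\psi_0)=0$ by (4). Since $Q^\pm$ is symmetric, $Q^\pm(\psi_0+\phi,\psi_0+\phi)=Q^\pm(\phi,\phi)$. As $\mu\pm\sigma(J)\ge0$, we obtain
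$$\|\nabla^\pm(\psi_0+\phi)\|^2+\tfrac12\int_{\partial\Omega}\theta|\phi|^2\le\|D^\pm(\psi_0+\phi)\|^2\qquad(\phi\in V^\pm).\tag{5}$$
Taking $\psi_0=0$ yields
$$\|\phi\|_{H^1}\le C\|D^\pm\phi\|\qquad(\phi\in V^\pm).\tag{6}$$
Indeed, otherwise there are $\phi_j\in V^\pm$ with $\|\phi_j\|_{H^1}=1$ and $D^\pm\phi_j\to0$. By (5) and Rellich's theorem, a subsequence converges in $H^1$ to a nonzero parallel spinor that vanishes on $\partial\Omega$. This is impossible.

*Step 2: $D^+V^+$ is dense in $L^2$.* Let $\eta\in L^2$ be orthogonal to $D^+V^+$. We construct $\eta_\varepsilon\in V^-$ with $\eta_\varepsilon\to\eta$ and $D^-\eta_\varepsilon\to0$ in $L^2$. Then (6) gives $\eta=0$.

Let $\zeta$ belong to a finite partition of unity subordinate to small charts. Put $u=\zeta\eta$ and $w=\sigma(\nabla\zeta)\eta$. Testing $\eta$ against $D^+(\zeta\phi)$ gives
$$\int_\Omega\langle D^+\phi,u\rangle+\langle\phi,w\rangle=0\qquad(\phi\in V^+).\tag{7}$$
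Over the partition, the $u$ sum to $\eta$ and the $w$ sum to $0$. So it suffices to find $u_\varepsilon\in V^-$ with $u_\varepsilon\to u$ and $D^-u_\varepsilon\to w$. In an interior chart, (7) says $D^-u=w$, and Friedrichs's lemma applies.

At the boundary we first reflect. Take Fermi coordinates $(y,z)$ with $\Omega=\{z\le0\}$, and a unitary frame in which $\sigma(\partial_z)=\tau:=\operatorname{diag}(1,-1)$. Then
$$D^\pm=\tau\partial_z+a_1\partial_{y_1}+a_2\partial_{y_2}+b^\pm,\qquad a_i\tau=-\tau a_i .$$
Extend the $a_i$ and the volume density evenly in $z$, so that they are Lipschitz. For $z>0$ set $b^\pm(y,z)=-\tau b^\pm(y,-z)\tau$. The extended operators anticommute with the reflection
$$(T\phi)(y,z)=\tau\phi(y,-z),$$
and $-D^-$ is still the formal adjoint of $D^+$.

Extend $u$ and $w$ by $Tu=-u$ and $Tw=w$. For any test spinor $\phi$ on the doubled chart, the integral in (7) over the doubled chart equals the integral over $\{z\le0\}$ with $\phi$ replaced by $\phi+T\phi$. This vanishes, because $\phi+T\phi$ restricts to an element of $V^+$. So $D^-u=w$ on the doubled chart.

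Mollify $u$ with a radial kernel. Then $Tu_\varepsilon=-u_\varepsilon$, so $u_\varepsilon$ restricts to an element of $V^-$. Friedrichs's lemma gives $D^-u_\varepsilon\to w$.

*Step 3: the extension.* Let $\psi_0$ be any smooth extension of the given boundary spinor. By Step 2 there are $\phi_j\in V^+$ with $D^+(\psi_0+\phi_j)\to0$. By (6), the $\phi_j$ converge in $H^1$ to some $\phi$. By (5), $\psi_0+\phi$ is parallel and $\phi$ vanishes on $\partial\Omega$. ∎

## 5. The embedding

**Proposition.** *Let $\Omega$ be a compact connected spacelike hypersurface with $\mu\ge|J|$. Suppose its boundary is a sphere $\Sigma$ with $\theta>0$, that (3) holds, and that some orthonormal normal frame $U,\nu$, with $U$ future timelike, satisfies (2). Then $\Omega$ embeds isometrically in $\mathbb R^{1,3}$, with second fundamental form $K$, as a graph*
$$t=f(x),\quad|x|\le r,\qquad\text{with }|\nabla f|<1\text{ and }f=0\text{ on }\{|x|=r\}.$$

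**Proof.** *Spinors and vectors.* Work first on any orientable cover of $\Omega$. The map $v=an+X\mapsto\hat v=a+\sigma(X)$ identifies the pulled-back bundle $TM$ with the Hermitian endomorphisms of $S$. Checking on $v=n$ and on tangent $v$ shows that
$$\widehat{\bar\nabla_Xv}=\nabla_X\hat v+\tfrac12\sigma(KX)\hat v+\tfrac12\hat v\,\sigma(KX).$$
Thus $\bar\nabla$ is the connection that $\nabla^+$ induces on the products $\psi\psi^*$. This has two consequences.

- If $\psi$ is $\nabla^+$-parallel, then $\psi\psi^*$ is a parallel vector field.
- The trace-free curvature $P=R^{\nabla^+}(X,Y)$ satisfies $\widehat{R(X,Y)v}=P\hat v+\hat vP^*$.

Suppose $R(X,Y)=0$. Taking $v=n$ gives $P^*=-P$. Then $P$ commutes with every Hermitian endomorphism, so it is scalar, and hence zero.

By (3), $\nabla^+$ is therefore flat along each boundary sphere. Spheres are simply connected, so $S$ has a parallel frame along each of them.

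*Topology.* Consider a connected orientable cover of $\Omega$ of finite degree $m$. Its boundary consists of $m$ copies of $\Sigma$. If $m>1$, the Lemma gives a parallel spinor that is nonzero on one copy and zero on the others, which is impossible.

Applied to the orientation cover, this shows that $\Omega$ is orientable. It then shows that $\Omega$ has no connected double cover. So $\pi_1(\Omega)$ does not surject onto $\mathbb Z$, and $H^1(\Omega;\mathbb R)=0$.

*The immersion.* By the Lemma, parallel spinors span $S$. The products $\psi\psi^*$ span the Hermitian endomorphisms, so $TM|_\Omega$ has a parallel orthonormal frame. Use it to identify every fibre with $\mathbb R^{1,3}$, so that $\bar\nabla=d$.

The inclusion $T\Omega\to\mathbb R^{1,3}$ is a vector-valued 1-form. It is closed because $\bar\nabla$ is torsion-free, so it equals $dF$ for some $F=(t,x):\Omega\to\mathbb R^{1,3}$. This $F$ is an isometric immersion with unit normal $n$. Its second fundamental form is $K$, since $dn=dF\circ K$.

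By (2), both $U$ and $F-r\nu$ are constant on $\Sigma$. Normalize them to be $\partial_t$ and $0$. Then $F$ maps $\Sigma$ into the sphere $\{t=0,\ |x|=r\}$. This map is a local isometry of spheres, hence a diffeomorphism.

*The graph.* Since $|dx|^2=g|_\Omega+dt^2$, the differential of $x$ is everywhere invertible. So $|x|$ has no interior maximum, and $|x|<r$ in the interior of $\Omega$. Thus $x$ is a proper local diffeomorphism from the interior to the open ball. It is therefore a covering, and hence bijective.

It follows that $x$ is a diffeomorphism from $\Omega$ onto the closed ball. Put $f=t\circ x^{-1}$. The graph of $f$ is spacelike, so $|\nabla f|<1$. ∎

## 6. The development

By Sections 3 and 4, the Proposition applies to the hypersurface $\Omega$ of the theorem. In particular its data are vacuum. Let $\Gamma$ be the graph of $f$ over the open ball, and let $\mathcal C=\{|t|+|x|<r\}$. We have
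$$|f(x)|<r-|x|\qquad(|x|<r),\tag{8}$$
so $\Gamma\subset\mathcal C$.

*$\Gamma$ is a Cauchy hypersurface of $\mathcal C$.* Along a future causal curve, $t\pm|x|$ are nondecreasing and $t-f(x)$ is strictly increasing. If the curve is future inextendible in $\mathcal C$, it therefore converges to a point with $t+|x|=r$ and $t-|x|>-r$. At that point $|x|<r$, and $t>f(x)$ by (8). Likewise $t<f(x)$ at the past end. So every inextendible causal curve meets $\Gamma$ exactly once.

*$\mathcal C$ is maximal.* Regard $\mathcal C$ as an open subset of the maximal development $\mathcal M$, and suppose $\mathcal C\ne\mathcal M$. Then some timelike curve from $\Gamma$, say future directed, leaves $\mathcal C$ at a first point $p\in\mathcal M$. In Minkowski space, the part of the curve before $p$ converges to a point
$$p_0=(r-\rho_0,\ \rho_0\omega),\qquad|\omega|=1,\quad0\le\rho_0<r.$$

For $\rho_0\le\rho<r$, the point $p_\rho'=(f(\rho\omega),\rho\omega)\in\Gamma$ lies in the chronological past of $p_0$, by (8). Since $\mathcal C$ is convex, a timelike segment in $\mathcal C$ joins $p_\rho'$ to a late point of the curve. Hence $p_\rho'\in J^-(p)\cap\Gamma$ in $\mathcal M$.

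That set is compact, but $p_\rho'$ leaves every compact subset of $\Gamma$ as $\rho\to r$. This contradiction gives $\mathcal M=\mathcal C$ and completes the proof of the theorem. ∎

## 7. A by-product: the Riemannian statement

The same argument gives the inequality in [PD, Theorem 2.4] and its Euclidean and hyperbolic rigidity. It needs neither the Shi–Tam theorems nor the orientability assumed there.

Let $\Sigma$ be a closed connected surface of constant mean curvature $H$, with unit normal $N$ and shape operator $A$, in a Riemannian 3-manifold with $\mathrm{Sc}\ge2\Lambda$. Put $\mathcal H=H^2+\frac43\Lambda$ and $E=\frac12|\mathring A|^2+\frac12\mathrm{Sc}-\Lambda\ge0$. The Gauss equation gives
$$q:=|A|^2+\mathrm{Ric}(N,N)=\tfrac34\mathcal H-\kappa+E.$$
The hypothesis in [PD] is that either $\int q\le\frac12\mathcal H|\Sigma|$, or $\Sigma$ is a sphere with $\int|\nabla\alpha|^2\ge\int q\alpha^2$ for all $\alpha$ of mean zero. As in Section 2, either condition gives $\mathcal H|\Sigma|\le16\pi$.

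In the equality case, $\Sigma$ is a sphere and $E=0$. Then $\mathrm{Ric}(N,N)-\frac23\Lambda=\frac14\mathcal H-\kappa$ has integral zero. If it does not change sign, then $\kappa=\frac14\mathcal H=r^{-2}$.

Suppose further that $\Lambda=-3c^2$ with $c\ge0$, and that $\Sigma$ bounds a compact domain $\Omega$ with outward normal $N$ and $H\ge0$. View $\Omega$ as the slice $t=0$ of $-dt^2+e^{2ct}g$. Then $K=cg$, $\mu\ge0$, $J=0$ and $\theta=H+2c>0$. The frame
$$U=r\big(\tfrac H2n-cN\big),\qquad\nu=r\big(\tfrac H2N-cn\big)$$
satisfies (2), and $\kappa=r^{-2}$ then gives (3).

The Proposition applies and gives $dn=c\,dF$. Evaluating on $\Sigma$ shows that the constant $n-cF$ equals $\frac{rH}2\partial_t$. So $F(\Omega)$ is the part over $\{|x|\le r\}$ of a horizontal hyperplane if $c=0$, or of a hyperboloid centred on the $t$-axis if $c>0$. In both cases it is a geodesic ball in the space form of curvature $\Lambda/3$.

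For $\Lambda>0$, the rigidity of the domain in [PD] assumes a Ricci lower bound and follows from theorems of Hang and Wang. We do not reprove that separate statement.
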